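\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\Theta}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Hess}{Hess}

\title{Two Short Proofs for Honeycomb Cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Sturmfels showed how to bring a plane cubic whose $j$-invariant has
negative valuation into symmetric honeycomb form, and they characterized
honeycomb cubics by their Tate parametrizations. We prove the first theorem by
one substitution in the Hesse normal form, and the second by counting edges.
The change of coordinates is obtained in radicals, which answers a question of
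theirs. No Berkovich spaces are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field with a nontrivial valuation $\val:K^*\to\R$ and residue
characteristic other than $2$ and $3$. Fix an extension of $\val$ to
$\overline K$. The valuations of the coefficients of a cubic form
$$ f \,=\, \sum_{i+j+k=3} c_{ijk}\,x^iy^jz^k $$
induce a subdivision of its Newton polygon. Following Chan and Sturmfels
\cite{CS}, we say that $f$ is in {\em honeycomb form} if this is the standard
subdivision into unit triangles. The corner coefficients
$c_{300},c_{030},c_{003}$ may vanish, in which case the corresponding corner
triangles are absent. Equivalently, the ratios
\begin{equation}\label{eq:ratios}
\frac{c_{210}\,c_{021}}{c_{111}\,c_{120}} \qquad\hbox{and}\qquad
\frac{c_{111}\,c_{300}}{c_{210}\,c_{201}}
\end{equation}
have positive valuation, and so do their images under permutations of the
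variables. The form is {\em symmetric} if the valuation is constant on each of
these two orbits.

The dual tropical curve, called a {\em honeycomb}, is shown in
Figure~\ref{fig:honey}. It lies in the plane $\R^3/\R(1,1,1)$, where the unit
vectors satisfy $e_1+e_2+e_3=0$. It consists of a hexagon and six disjoint
{\em tentacles}, one at each vertex. The directions of the rays in these
tentacles are, in cyclic order,
\begin{equation}\label{eq:pattern}
\{e_1\},\ \ \{e_1,e_2\},\ \ \{e_2\},\ \ \{e_2,e_3\},\ \ \{e_3\},\ \ \{e_3,e_1\}.
\end{equation}
A pair of rays $\{e_i,e_j\}$ is joined to the hexagon by a {\em stem} of
direction $e_i+e_j$. When a corner coefficient vanishes, the corresponding stem
is infinite and its two rays disappear. Thus a honeycomb with $m$ vanishing
corner coefficients has $18-2m$ edges, of which $9-m$ are unbounded.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
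\draw[very thick] (0,0)--(1,1)--(1,2)--(0,2)--(-1,1)--(-1,0)--cycle;
\draw (0,0)--(0,-0.6)--(2.8,-0.6) node[right]{$p_1$};
\draw (1,1)--(2.8,1) node[right]{$p_2$};
\draw (1,2)--(1.6,2.6)--(2.8,2.6) node[right]{$p_3$};
\draw (1.6,2.6)--(1.6,3.5) node[above]{$p_4$};
\draw (0,2)--(0,3.5) node[above]{$p_5$};
\draw (-1,1)--(-1.6,1)--(-1.6,3.5) node[above]{$p_6$};
\draw (-1.6,1)--(-2.6,0) node[below left]{$p_7$};
\draw (-1,0)--(-1.8,-0.8) node[below left]{$p_8$};
\draw (0,-0.6)--(-1,-1.6) node[below left]{$p_9$};
\end{tikzpicture}
\caption{A honeycomb, with its rays labeled as in Theorem~\ref{thm:tate}.}
\label{fig:honey}
\end{figure}

The article \cite{CS} contains two theorems, and we reprove both.
Section~2 treats \cite[Theorem~4]{CS}, which constructs, for a nonsingular $f$
with $\val(j(f))<0$, a matrix $M$ such that $f\circ M$ is in symmetric honeycomb
form. The original proof solves an equation of degree $12$, computes the
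inflection points of two cubics, and searches through matchings between them.
We start instead from a Hesse cubic, whose tropical cycle is a triangle
\cite{KKNT}, and move the three coordinate lines slightly. No search is needed,
and $M$ is found in radicals over $K$. Whether this is possible was left open at
the end of \cite[\S 2]{CS}. Other models that display a cycle of length
$-\val(j(f))$ are due to Baker, Payne and Rabinoff \cite{BPR}, Cueto and Markwig
\cite{CM}, and Helminck \cite{Hel}. Helminck's construction in \cite{Hel} is also
elementary, but its cycle is a triangle.

Section~3 treats \cite[Theorem~7]{CS}, which recognizes honeycomb cubics from the
zeros of the theta functions that parametrize them. For sufficiency we shorten
the first proof in \cite{CS}, and we borrow from it the formula
(\ref{eq:gap}). Necessity is deduced in \cite{CS} from the Poincar\'e--Lelong
formula and the faithfulness criterion of \cite{BPR}, and its authors remark on
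the apparent difficulty of avoiding that theory. We replace it by a count: the
parametrization covers the tropical curve by at most $18$ segments and rays, and a
honeycomb needs all of them. These pieces are the edges of the graph that
appears in \cite{Spe}, and as a skeleton in \cite{BPR}. The count is in the
spirit of Mikhalkin's treatment of simple parametrizations \cite[\S 4]{Mik}.
We use no result from these papers or from \cite{CS}. The classical facts that
we do use are stated at the start of each section.

\section{Hesse Cubics}

We need three facts about cubics in characteristic other than $2$ and $3$; see
\cite[\S 2]{AD} and \cite{Fis}. First, nonsingular cubics with the same
$j$-invariant are projectively equivalent over $\overline K$. Second, the
{\em Hesse cubic}
$$ h_t \,=\, xyz+t\,(x^3+y^3+z^3) $$
is nonsingular when $t(1+27t^3)\neq0$, and then
\begin{equation}\label{eq:jhesse}
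j(h_t)\,=\,\frac{(216t^3-1)^3}{t^3(1+27t^3)^3}.
\end{equation}
Third, the Aronhold invariants $S,T\in\Z[c_{ijk}]$ are multiplied by $d^4$ and
$d^6$ under a linear substitution of determinant $d$, and they can be normalized
so that
\begin{equation}\label{eq:aronhold}
j\,=\,\frac{1728\,S^3}{S^3-T^2}\qquad\hbox{and}\qquad S(xyz)=T(xyz)^2=1.
\end{equation}

We first choose a Hesse normal form with small $t$. The method for computing it,
through a triangle in the pencil spanned by $f$ and its Hessian, is classical and
is also used in \cite{CS}.

\begin{lemma}\label{lem:hesse}
Let $f$ be a nonsingular cubic over $K$ with $Q:=-\val(j(f))>0$. One can compute,
in radicals over $K$, a scalar $t$ and an invertible matrix $N$ such that
$f\circ N=h_t$ and $\val(t)=Q/3$.
\end{lemma}

\begin{proof}
The quartic $\,j(f)\,\tau(1+27\tau)^3-(216\tau-1)^3\,$ has constant term $1$, and
its other coefficients have valuation $-Q$. By its Newton polygon, it has a root
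$\tau$ of valuation $Q$. Let $t^3=\tau$. Then $j(h_t)=j(f)$ by (\ref{eq:jhesse}),
so $f=h_t(L_1,L_2,L_3)$ for some linear forms $L_i$ of determinant $d\ne0$.
This proves existence.

It remains to compute such forms. Expanding a $3\times3$ determinant gives
$\Hess(h_t)+6h_t=8(1+27t^3)\,xyz$. Hence
$$ \Hess(f)+6d^2f\,=\,8d^2(1+27t^3)\,L_1L_2L_3,
\qquad\hbox{where}\quad d^2=\frac{T(f)\,S(h_t)}{S(f)\,T(h_t)} .$$
The invariants here are nonzero because $j(f)\neq0,1728$. So the triangle
$L_1L_2L_3=0$ is known. Intersect it with a line over $K$ that meets it in three
distinct points, by solving a cubic equation. The tangents at these points give
forms $\ell_i$ proportional to the $L_i$. In these coordinates
$f=\alpha_0\ell_1\ell_2\ell_3+\sum_{i=1}^3\alpha_i\ell_i^3$, with
$\alpha_1\alpha_2\alpha_3=t^3\alpha_0^3\neq0$. Choose cube roots $\lambda_i$ of
$\alpha_i/t$ with product $\alpha_0$. Then
$f=h_t(\lambda_1\ell_1,\lambda_2\ell_2,\lambda_3\ell_3)$, and $N$ is the inverse
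of this substitution.
\end{proof}

Our target is a cubic of the form
$$ g_{a,b}\,=\,a\,(x^3+y^3+z^3)+b\,(x^2y+x^2z+xy^2+xz^2+y^2z+yz^2)+xyz . $$
Its ratios (\ref{eq:ratios}) are $b$ and $a/b^2$, so it is in symmetric honeycomb
form exactly when $\val(a)>2\val(b)>0$. As in \cite{CS}, the coefficient $a$ can be
prescribed; for instance, one may take $a=0$.

\begin{theorem}\label{thm:matrix}
Let $f$ be a nonsingular cubic over $K$ with $Q=-\val(j(f))>0$, and let $a\in K$
satisfy $\val(a)>Q/3$. One can compute an invertible matrix $M$, in radicals over
$K$, such that $f\circ M=g_{a,b}$ with $\val(b)=Q/6$. In particular, $f\circ M$ is
in symmetric honeycomb form.
\end{theorem}

\begin{proof}
Take $t$ and $N$ from Lemma~\ref{lem:hesse}, and put
$$ P_\eps\,=\,\begin{bmatrix}1&\eps&\eps\\ \eps&1&\eps\\ \eps&\eps&1\end{bmatrix},
\qquad \det P_\eps=(1+2\eps)(1-\eps)^2 .$$
The cubic $h_t\circ P_\eps$ is symmetric in $x,y,z$. Its coefficients of $x^3$,
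$x^2y$ and $xyz$ are
\begin{align*}
A&=\eps^2+t\,(1+2\eps^3),\\
B&=(1+3t)(\eps+\eps^2+\eps^3),\\
C&=1+3\eps^2+2\eps^3+18t\eps^2 .
\end{align*}
The condition $A=aC$ is the cubic equation
\begin{equation}\label{eq:eps}
2(t-a)\,\eps^3+(1-3a-18at)\,\eps^2+(t-a)\,=\,0 .
\end{equation}
The three coefficients have valuations $Q/3,\,0,\,Q/3$, so there is a root $\eps$
of valuation $Q/6$. For this root, $C$ and $\det P_\eps$ are units, and
$\val(B)=Q/6$. The matrix $M=C^{-1/3}NP_\eps$ gives $f\circ M=g_{a,B/C}$.
\end{proof}

If $a$ need not be prescribed, then even (\ref{eq:eps}) can be skipped. The choice
$\eps=\sqrt{-t}$ gives $A=-2\eps^5$, and this is already a symmetric honeycomb.

Theorem~\ref{thm:matrix} reaches every target cubic of \cite{CS}. Indeed, put
$\eps=\eta\sqrt{-t}$ in (\ref{eq:eps}) and divide by $t$. The equation reduces to
$\eta^2=1$ in the residue field, and $b/\eps$ reduces to $1$. So the three
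choices of $t$ and the two choices of $\eps$ give six distinct values of $b$.
When $\val(a)>Q$, these are the six values in \cite[Proposition~1]{CS}. Since they
are expressible in radicals, the equation of degree $12$ that defines them there
has solvable Galois group whenever it is irreducible, contrary to a remark at the
end of \cite[\S 2]{CS}.

\section{Parametrization and Counting}

From now on, $K$ is algebraically closed and complete. Its value group is then
dense in $\R$. By Kapranov's theorem \cite[\S 3.1]{MS}, the tropical curve
$\trop(C)$ dual to the Newton subdivision of a plane curve $C$ is the closure of
the set of valuations of the points of $C$ with nonzero coordinates.

We also use Tate's uniformization \cite{Roq}. For $q\in K^*$ with $Q=\val(q)>0$,
the group $E=K^*/q^\Z$ is an elliptic curve, whose rational functions are the
$q$-periodic meromorphic functions on $K^*$. Every elliptic curve with $\val(j)<0$
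arises in this way, with $Q=-\val(j)$. The theta function
$$ \T_p(x)\,=\,\prod_{n>0}\Bigl(1-q^n\frac xp\Bigr)\prod_{n\ge0}\Bigl(1-q^n\frac px\Bigr) $$
has simple zeros on $pq^\Z$ and no others, and $\T_p(x/q)=-(x/p)\,\T_p(x)$. Hence
any scalars $a,b,c,p_1,\dots,p_9\in K^*$ with
\begin{equation}\label{eq:abel}
p_1p_2p_3\,=\,p_4p_5p_6\,=\,p_7p_8p_9
\end{equation}
define a morphism $\psi:E\to\PP^2$ by
\begin{equation}\label{eq:psi}
\psi\,=\,\bigl(a\,\T_{p_1}\T_{p_2}\T_{p_3}:b\,\T_{p_4}\T_{p_5}\T_{p_6}:
c\,\T_{p_7}\T_{p_8}\T_{p_9}\bigr).
\end{equation}
We allow the $p_i$ to coincide in $E$. Then every isomorphism from $E$ onto a plane
cubic has this form. Indeed, the coordinate lines pull back to three linearly
equivalent divisors, Abel's theorem lets us lift their points so that
(\ref{eq:abel}) holds, and a rational function is determined up to a scalar by
its divisor.

Let $\Gamma\subset\R^3/\R(1,1,1)$ be the closure of the set of points
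$\val(\psi(x))$, for $x\in E\setminus\{p_1,\dots,p_9\}$. To describe it, write
$\V:E\to\mathbb S^1=\R/Q\Z$ for the map induced by $\val$, and set
$$ \delta(x,y)\,=\,\max_{n\in\Z}\,\val(1-q^nx/y)\ \in\ [0,\infty]. $$
This is positive only if $\V(x)=\V(y)$, and infinite only if $x=y$ in $E$. For
each $s\geq0$, the condition $\delta(x,y)>s$ is an equivalence relation, because
$\{u:\val(1-u)>s\}$ is a subgroup of $K^*$. So $\delta$ is symmetric and
\begin{equation}\label{eq:ultra}
\delta(x,z)\,\ge\,\min\{\delta(x,y),\delta(y,z)\},
\quad\hbox{with equality if }\,\delta(x,y)\neq\delta(y,z).
\end{equation}
Finally, give $p_i$ the {\em label} $w_i$, where
$(w_1,\dots,w_9)=(e_1,e_1,e_1,e_2,e_2,e_2,e_3,e_3,e_3)$.

\begin{lemma}\label{lem:paths}
There is a continuous piecewise linear loop $\Phi:\mathbb S^1\to\R^3/\R(1,1,1)$,
with integral velocity, whose velocity jumps at each $X\in\mathbb S^1$ by
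$-\sum_{\V(p_i)=X}w_i$, such that $\Gamma$ is the union of this loop and the nine
paths
$$ \gamma_j(s)\,=\,\Phi(\V(p_j))+\sum_{i=1}^9\min\{s,\delta(p_i,p_j)\}\,w_i,
\qquad s\ge0 .$$
\end{lemma}

\begin{proof}
Apply the identity $\val(1-u)=\min\{0,\val(u)\}+\max\{0,\val(1-u)\}$ to the
factors of $\T_p$. At most one of them has positive valuation, so
\begin{equation}\label{eq:gap}
\val(\T_p(x))\,=\,\theta_p(\val(x))+\delta(x,p),
\end{equation}
where
$$\theta_p(X)\,=\,\sum_{n>0}\min\{0,nQ+X-\val(p)\}+\sum_{n\ge0}\min\{0,nQ+\val(p)-X\}.$$
The slope of $\theta_p$ is an integer. It drops by $1$ at each point of
$\val(p)+Q\Z$ and changes nowhere else. Put
$\Phi(X)=\val(a:b:c)+\sum_i\theta_{p_i}(X)\,w_i$. Since
$\theta_p(X-Q)=\theta_p(X)+X-\val(p)$, condition (\ref{eq:abel}) makes $\Phi$
periodic. It has the stated jumps, and
$$ \val(\psi(x))\,=\,\Phi(\V(x))+\sum_{i=1}^9\delta(x,p_i)\,w_i .$$

Given $x$, choose $j$ so that $s=\delta(x,p_j)$ is largest. If $s=0$, then
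$\val(\psi(x))$ is on the loop. If $s>0$, then $\V(x)=\V(p_j)$, and
(\ref{eq:ultra}) and the choice of $j$ give
$\delta(x,p_i)=\min\{s,\delta(p_i,p_j)\}$ for all $i$. Thus
$\val(\psi(x))=\gamma_j(s)$.

Conversely, the $x$ with $\V(x)$ different from all $\V(p_i)$ give a dense subset
of the loop. The points $x=p_j(1+u)$, with $\val(u)>0$ different from all
$\delta(p_i,p_j)$, give a dense subset of $\gamma_j$, again by (\ref{eq:ultra}).
\end{proof}

Next we bound the number of straight pieces in this description.

\begin{lemma}\label{lem:count}
Suppose that $p_1,\dots,p_9$ represent $n$ distinct points of $E$, with $k$
distinct images in $\mathbb S^1$. Then the loop $\Phi$ is affine on each of $k$
arcs, and the union of the paths $\gamma_j$ is a union of at most $2n-k$ closed
convex sets. So $\Gamma$ is a union of at most $2n$ closed convex pieces.
\end{lemma}

\begin{proof}
The first claim is part of Lemma~\ref{lem:paths}. Call a subset of the $n$ points
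a {\em cluster} if it is an equivalence class of the relation $\delta>s$ for some
$s\ge0$. Any two clusters are nested or disjoint. A set of size $r$ carries at
most $2r-1$ nonempty subsets with this property, by induction on $r$. Each cluster
lies in one of the $k$ fibers of $\V$, so there are at most $2n-k$ clusters.

The values of $s$ for which a given cluster $B$ is a class form an interval. Let
$s$ lie in it, and let $p_j\in B$. Then $\min\{s,\delta(p_i,p_j)\}$ equals $s$ if
$p_i\in B$. Otherwise it equals $\delta(p_i,p_j)$, which by (\ref{eq:ultra}) is
the same for all $p_j\in B$. Hence, on the closure of that interval, the paths
$\gamma_j$ with $p_j\in B$ coincide and have constant velocity
$\sum_{p_i\in B}w_i$. This gives one piece for each cluster.
\end{proof}

We say that $p_1,\dots,p_9$ are in {\em hexagonal position} if
$$ \V(p_2),\quad \V(p_3)=\V(p_4),\quad \V(p_5),\quad \V(p_6)=\V(p_7),\quad
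\V(p_8),\quad \V(p_9)=\V(p_1) $$
are six distinct points, lying on $\mathbb S^1$ in this cyclic order. Either
orientation is allowed; the reparametrization $x\mapsto1/x$ exchanges the two.

\begin{theorem}\label{thm:tate}
{\rm (a)} Let $p_1,\dots,p_9$ satisfy (\ref{eq:abel}) and be in hexagonal position.
Then $\psi$ is an isomorphism onto a nonsingular cubic $C$, and $\trop(C)$ is a
hexagon with tentacles (\ref{eq:pattern}), whose stems have lattice lengths
\begin{equation}\label{eq:stems}
\delta(p_3,p_4),\qquad\delta(p_6,p_7),\qquad\delta(p_9,p_1).
\end{equation}
The cubic $C$ is in honeycomb form if and only if none of these lengths is zero.

{\rm (b)} Every nonsingular cubic $C$ in honeycomb form is the image of an
embedding (\ref{eq:psi}). For every such embedding, the $p_i$ are in hexagonal
position after reordering within the three triples, and the lengths
(\ref{eq:stems}) are nonzero.
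\end{theorem}

\begin{proof}
(a) Orient $\mathbb S^1$ by the given cyclic order. This does not affect the jumps
in Lemma~\ref{lem:paths}. Starting from $\V(p_1)$, the velocities of $\Phi$ on the
six arcs are therefore
$$ v-e_3,\quad v+e_2,\quad v-e_1,\quad v+e_3,\quad v-e_2,\quad v+e_1 $$
for some lattice vector $v$. Since the loop closes, $-v$ is an average of the six
vectors $\pm e_i$ with positive weights. The only interior lattice point of their
convex hull is $0$. So $v=0$, and $\Phi$ traces a convex hexagon.

The path $\gamma_2$ is a ray of direction $e_1$. The paths $\gamma_3$ and
$\gamma_4$ run together with velocity $e_1+e_2$ until $s=\delta(p_3,p_4)$, and
then have velocities $e_1$ and $e_2$. The other six paths follow by cyclic
symmetry. Hence $\Gamma$ has the asserted shape.

The tropicalization of a line contains no hexagon, so the three coordinates of
$\psi$ are linearly independent. By Riemann--Roch they span a complete linear
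system of degree $3$, which embeds $E$ as a cubic $C$. Thus $\Gamma=\trop(C)$.

Each tentacle lies in the angle opposite to the interior angle at its vertex. So
it meets the filled hexagon only in that vertex, and the hexagon bounds the region
dual to $xyz$. If no stem has length zero, its vertices are dual to the six unit
triangles around $(1,1,1)$. Only corner triangles remain, so $C$ is in honeycomb
form. A stem of length zero produces a vertex of valence four, which a honeycomb
does not have.

\smallskip
(b) Rescale the variables so that the origin is inside the hexagon. A scalar
multiple of the equation of $C$ then reduces to $xyz$ over the residue field, and
(\ref{eq:aronhold}) gives $\val(j(C))<0$. So $C$ is the image of an embedding
(\ref{eq:psi}), and $\Gamma=\trop(C)$.

Suppose that $m$ corner coefficients vanish. Then $C$ contains $m$ coordinate
points, and each of them occurs in two of the triples of $p_i$. Hence $n\le9-m$,
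and Lemma~\ref{lem:count} covers the $18-2m$ edges of $\Gamma$ by at most $18-2m$
pieces. No two edges at a vertex of a honeycomb are parallel, so each piece lies
in a single edge. It follows that $n=9-m$ and that {\em the pieces are exactly the
edges, each occurring once}.

In particular, $\Phi$ is a closed walk in $\Gamma$ that repeats no edge. It must go
once around the hexagon. So the $\V(p_i)$ take six values, and $\Phi$ sends these
to the six vertices in cyclic order. The remaining pieces are the edges of the
tentacles, so each $\gamma_j$ stays in the tentacle at $\Phi(\V(p_j))$.

The $9-m$ one-point clusters give the $9-m$ unbounded edges. The direction of such
an edge is the label of its point, or the sum of the two labels in the case of a
coordinate point. Therefore the labels in the six fibers of $\V$ are those listed
in (\ref{eq:pattern}). After reordering within the triples, this is hexagonal
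position. The lengths (\ref{eq:stems}) are nonzero by part (a).
\end{proof}

We end by comparing Theorem~\ref{thm:tate} with \cite[Theorem~7]{CS}. There the
$p_i$ are distinct in $E$. Since $n=9-m$, this is the case in which no corner
coefficient vanishes. Also, the statement there does not mention the lengths
(\ref{eq:stems}). Its first half should be read as allowing stems of length zero,
because they do occur. In the example of \cite[\S 4]{CS}, where $r^6=q$ and
$$ (p_1,\dots,p_9)\,=\,
(r^{-1}s^{-1},\ 1,\ rs,\ \ rs^{-1},\ r^2,\ r^{-3}s,\ \ r^3s^{-1},\ r^{-2},\ r^{-1}s), $$
take $s=2$ instead of $s$ close to $1$. The nine points are distinct and in
hexagonal position, but each length in (\ref{eq:stems}) is $\val(1-s^2)=0$.

\end{document}
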